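# CRITICAL POINT SPIN CORRELATIONS OF THE 2D RANDOM BOND ISING MODEL TO FIVE LOOPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The disorder averaged spin–spin correlation function of the critical 2D Ising ferromagnet with random bonds is calculated to five loops, in the plane and on a strip. It was previously known to three loops. To the new order, the spin exponent on a strip of width $L$ equals one quarter of the effective central charge at width $L/2$. The coefficients are polynomials in the replica number $N$. They are fixed using supersymmetry at $N=3$, a double covering of the strip at $N=4$, and the limit $N\to\infty$. Several of them are obtained in two independent ways.

---

Weak bond disorder is marginally irrelevant in the 2D Ising model, so its effects at the critical point fade only logarithmically with distance. They have been studied by field theory [1–4] and by simulation [5–7].

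These effects are especially small in the averaged correlation function

$$G(r)=\overline{\langle S(0)S(r)\rangle}. \tag{1}$$

Talapov and Dotsenko [5] found it to be very close to the pure one. They described the difference by a second order renormalization group coefficient $C_2$, which they estimated from their data. Here we calculate the expansion through fifth order.

We consider independent ferromagnetic bonds at $T_c$, for example the self-dual two-valued bonds of [5]. The continuum theory is the $N\to0$ limit of $N$ critical Ising models, that is, of Majorana fermions $\psi_a$, with the interaction

$$\delta\mathcal A=-\frac{\lambda}{2\pi}\int d^2w\sum_{a<b}\varepsilon_a\varepsilon_b,\qquad \langle\varepsilon(w)\varepsilon(0)\rangle=|w|^{-2}. \tag{2}$$

We adopt the usual premises of this approach: (2) describes the lattice model up to power corrections, and $N\to0$ is taken order by order. Our results are results of this perturbation theory. No rigorous theorem about the lattice model is claimed.

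On a periodic strip of width $L$ the averaged correlation decays at the rate $2\pi x(L)/L$. The averaged free energy per unit length has the finite size term $-\pi c_{\rm eff}(L)/6L$. We define the running coupling $\lambda(L)$ by

$$c_{\rm eff}(L)=\tfrac12(1-U),\qquad U=\lambda^3-\tfrac34\lambda^4+\tfrac34\lambda^5 . \tag{3}$$

Throughout, a dot means $d/d\ln L$, and $\ell=\ln2$. Our results are

$$\dot\lambda=-2\lambda^2\left(1-\lambda+\tfrac{27}{4}\lambda^2\right)+O(\lambda^5), \tag{4}$$

$$x(L)=\tfrac14\,c_{\rm eff}(L/2)+O(\lambda^6), \tag{5}$$

and, in the infinite plane,

$$-\frac{d\ln G}{d\ln r}=\tfrac12\,c_{\rm eff}\!\left(2^{-4/3}\pi r\right)+\tfrac83\,\ell^2\lambda^5+O(\lambda^6). \tag{6}$$

Integration of (6) gives

$$G(r)=\frac{A}{r^{1/4}}\exp\left[-\frac{v^2}{16}-\left(\frac{421}{768}-\frac{\ln^22}{3}\right)v^4+O(v^5)\right],\qquad \frac1v-\ln v=2\ln\frac r{r_0}. \tag{7}$$

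Only $A$ and $r_0$ depend on the bond distribution. The length $r_0$ is chosen so that there is no $v^3$ term, and the $v^4$ coefficient is then a universal number.

The closest earlier work is that of Dotsenko, Picco and Pujol [8]. They showed that $C_2=0$ and found the three-loop term, which is $-v^2/16$ in (7). Their coupling is $\lambda/4\pi$. The cubic term of (3) is that of Cardy and Ludwig [9]. The beta function of (2) is known to at least four loops in minimal subtraction [10], but this does not determine any spin correlation. A recent rigorous result [11], conditional on stated estimates for the pure model, concerns the relative second moment and not (1) itself. To our knowledge the four-loop and five-loop terms contained in (3)–(7) are new.

The derivation treats the strip first and then passes to the plane. We keep $N$ arbitrary and write $h=N-2$.

Let $2\pi e_0/L$ be the ground state energy on the strip when all fermions are antiperiodic, with the bulk term removed. Let $2\pi e_1/L$ be the same quantity when $\psi_1$ is periodic. The latter is the sector of the spin $S_1$, so $x=e_1-e_0$. Also $c_{\rm eff}=-12\,\partial_Ne_0$ at $N=0$.

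Give each pair of replicas its own coupling $\lambda_{ab}$ and cut off the fermion propagators. A term of order $n$ in the logarithm of a partition function is then a connected graph with $n$ edges, whose vertices are replica labels. A replica without spin insertions is invariant under $\varepsilon_a\to-\varepsilon_a$, so its vertex has even degree. The same must then hold for replica 1, and the graph has at most $n$ vertices. Counterterms respect these symmetries.

It follows that the coefficient of $\lambda^n$ is a polynomial in $N$ of degree at most $n$ in $e_0$. Its degree is at most $n-1$ in $x$, in $\ln G$ and in $\beta=\dot\lambda$.

For $N=1$ there is no interaction. For $N=2$ we are on the Ashkin–Teller line, where $\beta=0$, the central charge is 1 and $x=1/8$ [12]. Hence the corrections to $e_0$ contain the factor $N(N-1)(N-2)$, and those to $x$ contain $(N-1)(N-2)$. Both start at third order. We extend the definition (3) to all $N$ by

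$$e_0=-\frac N{24}+\frac{N(N-1)(N-2)}{48}\,U(\lambda). \tag{8}$$

The normalization $1/48$ is verified below. Passing to this coupling from the one used in the graphs is a substitution $\lambda\to\lambda+p_1(N)\lambda^2+p_2(N)\lambda^3+\dots$ with $\deg p_j\le j$. It preserves the degree bounds. With the known first two coefficients [4],

$$\beta=h\lambda^2\left[1-\lambda+b(h)\lambda^2\right]+O(\lambda^5), \tag{9}$$

where $b$ is a polynomial of degree at most two.

Two further values of $N$ give exact relations. For $N=3$ the model is supersymmetric, with supercurrent $\psi_1\psi_2\psi_3$ [13]. In the sector of $S_1$ this current is periodic. There is thus a conserved supercharge, whose square is the energy plus the momentum. It reverses the conserved parity of the number of $\psi_2$ quanta. All states of reversed parity are separated from the ground state by a gap. In perturbation theory the supercharge therefore annihilates the ground state, whose energy must vanish.

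For $N=4$ the currents $\psi_a\psi_b$ form two $SU(2)_1$ algebras, and (2) splits into two independent identical theories [13]. The reflection $\psi_1\to-\psi_1$ exchanges them. The sector of $S_1$ is then a single copy on a strip of width $2L$. In other words, $S_1$ is the branch point field of the second Rényi entropy, whose leading marginal correction was studied in [14]. To all orders we have

$$e_1=0\quad(N=3),\qquad\qquad e_1(L)=\tfrac14e_0(2L)\quad(N=4). \tag{10}$$

We next calculate $b(h)$ for $N=3$ and $N=4$. We match conformal perturbation theory to the renormalization group, as Lukyanov did for the XXZ chain [15], but with three independent couplings.

For $N=3$ the interaction is $-\frac1{2\pi}\int\sum_{i=1}^3\lambda_iO_i$. Here $O_i\propto J^i\bar J^i$ are unit normalized, and $J^i$ generate $SU(2)_k$ with $k=2$. For $N=4$, with $\lambda_{12}=\lambda_{34}$ and so on, we have two such theories with $k=1$. In both cases $h=2/k$. The theory is symmetric under permutations of the $\lambda_i$ and under sign changes of any two of them.

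Each coupling axis is a line of fixed points, along which the radius of a free boson varies. We parametrize the third axis so that the squared radius changes by the factor $K=(2-\lambda_3)/(2+\lambda_3)$. On this axis the operators $O_\pm=(O_1\pm O_2)/\sqrt2$ have dimensions $2-\epsilon_\pm$, where

$$\epsilon_\pm=h(1-K^{\pm1})=\pm\frac{h\lambda_3}{1\pm\lambda_3/2}.$$

These dimensions and the symmetry fix the flow through fourth order, up to one constant $B$:

$$\dot\lambda_1=h\left\{\lambda_2\lambda_3-\tfrac12\lambda_1(\lambda_2^2+\lambda_3^2)+\lambda_2\lambda_3\left[B\lambda_1^2+\tfrac14(\lambda_2^2+\lambda_3^2)\right]\right\}. \tag{11}$$

We may still substitute $\lambda_1\to\lambda_1+a\lambda_2\lambda_3+a'\lambda_1(\lambda_2^2+\lambda_3^2)$, and cyclically. We fix $a$ and $a'$ by the following condition. For small $\lambda_1=\pm\lambda_2=\rho$, the perturbation of the fixed line on a cylinder of unit radius is

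$$-\frac{\sqrt2\,\rho\,(1-\epsilon_\pm)}{2\pi}\int O_\pm ,$$

through relative order $\lambda_3^2$, with $O_\pm$ unit normalized at the given $K$.

On this cylinder, with coordinates $\tau,\theta$, the free energy–energy correlator is $P=1/(2\cosh\tau-2\cos\theta)$. Put $\gamma(t)=\Gamma(t)/\Gamma(1-t)$. The basic Fourier transform is

$$\int d\tau\, d\theta\; e^{i\omega\tau+in\theta}P^{1-s}=\pi\gamma(s)R_s(\omega,n),\qquad R_s=\prod_\pm\frac{\Gamma\big(\frac{1-s+|n|\pm i\omega}2\big)}{\Gamma\big(\frac{1+s+|n|\pm i\omega}2\big)} . \tag{12}$$

We shall use $\gamma(t)\gamma(1-t)=1$ and $\gamma(1+t)=-t^2\gamma(t)$. We also use $\gamma(t)\simeq t^{-1}e^{-2\gamma_Et}$ and $\gamma(\frac12-t)\simeq e^{2t(\gamma_E+2\ell)}$, both with relative error $O(t^3)$. Here $\gamma_E$ is Euler's constant.

Suppose the two-point function of $O_\pm$ in some state is $P^{2-\epsilon}\cos(\omega\tau+n\theta)$, with $\epsilon=\epsilon_\pm$. By (12), the second order energy shift of that state is

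$$\delta e=\tfrac12\rho^2\,\gamma(\epsilon)\,R_{\epsilon-1}(\omega,n). \tag{13}$$

For the vacuum, $\omega=n=0$ and $\delta e=\frac18\rho^2\epsilon\,[1+O(\epsilon^3)]$. The vacuum shift is a symmetric function that vanishes on the axes. Through fifth order it can contain only three monomial structures, and (13) fixes all three:

$$\delta e=\frac h8\Big[\lambda_1\lambda_2\lambda_3\Big(1+\tfrac14\sum_i\lambda_i^2\Big)-\tfrac14\sum_{i<j}\lambda_i^2\lambda_j^2\Big]. \tag{14}$$

For equal couplings this is $hU/8$ per copy. It agrees with (8) for both $N=3$ and $N=4$. So the present coupling is the one defined by (8), and $b=B+\frac12$.

One consequence will be needed for the plane. The condition that fixes $a$ involves a single triangle graph, which occurs $h$ times for each pair of replicas. It is therefore met for both values of $N$ by one substitution $\lambda_{ab}\to\lambda_{ab}+{\rm const}\sum_c\lambda_{ac}\lambda_{cb}$. In the resulting graph expansion the linear polynomial $p_1(N)$ vanishes at $N=3$ and $N=4$, and hence identically.

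To find $B$, we calculate one coefficient of an excited level in two ways. Take the sector twisted by a rotation through $\pi$ about the third axis, and the state that has dimension $K/4h$ on that axis. For $N=3$ this state is $S_1S_2$.

Near the third axis it is a vertex operator of the free boson. The two-point functions in it have $(\omega,n)=(iK,0)$ for $O_+$ and $(0,1)$ for $O_-$. With relative error $O(\epsilon^3)$, eq. (13) gives

$$\delta e_+=-\frac{\rho^2}{8\epsilon_+}(K^2-\epsilon_+^2)\,e^{-\epsilon_+H},\qquad \delta e_-=\frac{\rho^2}{8\epsilon_-}\,e^{-\epsilon_-H_0-\epsilon_-^2}. \tag{15}$$

Here $H_0=2-4\ell$ and

$$H=2\gamma_E+\psi(1+K/2)+\psi(1-K/2)=H_0+2\lambda_3+\dots,$$

with $\psi$ the digamma function.

In (15), and in the unperturbed value $K/4h$, the coupling is the short distance limit $\lambda_*$ of $\lambda_3$. By (11), the running coupling is

$$\lambda_3=\lambda_*\pm\frac{h\rho^2}{2\epsilon_\pm}\left(1\mp\lambda_*+B\lambda_*^2\right). \tag{16}$$

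When $\lambda_*$ is eliminated the poles cancel. The level becomes $K(\lambda_3)/4h+\rho^2f_\pm(\lambda_3)$, with

$$\begin{aligned}
8f_+&=H_0+\Big[\frac{B-\frac14}{h}+h-\tfrac12hH_0^2+2-2H_0\Big]\lambda_3+\dots,\\
8f_-&=-H_0+\Big[\frac{B-\frac14}{h}+h-\tfrac12hH_0^2\Big]\lambda_3+\dots
\end{aligned} \tag{17}$$

At second order in $\lambda_1,\lambda_2$, symmetry allows only $\lambda_1^2+\lambda_2^2$ and $\lambda_1\lambda_2$ in this level. So the coefficient of $\lambda_1^2\lambda_3$ is $\frac14(f_+'+f_-')$.

Near the first axis the same state is a $Z_2$ twist field of the boson, since the rotation reverses $J^1$. In a twist state, the expectation value of a vertex operator of dimension $d$ is proportional to $4^{-d}$ [16]. At $\lambda_1=0$ the linear shift is $-\lambda_3/4h$, with no term in $\lambda_2$, which fixes the normalization. The term linear in $\lambda_3$ at $\lambda_2=0$ is therefore

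$$-\frac{\lambda_3}{8h}\sum_\pm(1-\epsilon_\pm)4^{\epsilon_\pm}=-\frac{\lambda_3}{4h}+\frac{\lambda_1^2\lambda_3}{16}\left(2h-H_0-\tfrac12hH_0^2\right)+\dots, \tag{18}$$

where $\epsilon_\pm$ are now taken at $\lambda_1$. On equating the two coefficients of $\lambda_1^2\lambda_3$, all terms with $H_0$ cancel, and $B=\frac14+h(h-1)$. Thus

$$b(1)=\tfrac34,\qquad b(2)=\tfrac{11}4 . \tag{19}$$

The remaining information comes from $N\to\infty$ at fixed $y=N\lambda$. The highest power of $N$ belongs to ring graphs. Their sum gives the auxiliary field coupled to $\sum_a\varepsilon_a$ the propagator

$$\hat D=\frac1{2\pi N}\,\frac1{z^{-1}+\gamma_E+\Psi_n},\qquad \Psi_n={\rm Re}\,\psi\Big(\frac{1+|n|+i\omega}2\Big),\qquad \dot z=z^2 . \tag{20}$$

We used $\hat P=-2\pi\Psi_n+{\rm const}$, which follows from (12). The constant is absorbed in the renormalized coupling $z$.

In the spin state the correlator $\langle\varepsilon_1\varepsilon_1\rangle$, including its disconnected part, is $\frac14+P\cos\theta$. Its excess over the vacuum correlator is $\Delta=\frac14+(\cos\theta-1)P$, with transform

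$$\hat\Delta=\pi^2\delta_{n0}\,\delta(\omega)-\pi(\Psi_{n+1}+\Psi_{n-1}-2\Psi_n)=-\pi\,\partial_\nu\Big[\frac{n^2+\omega^2}4R_\nu R_{1-\nu}\Big]_{\nu\to0^+}. \tag{21}$$

In the last form the delta function comes from a factor $\omega^2/(\omega^2+\nu^2)$ at $n=0$.

The correction to $e_0$ is $\frac1{4\pi}\sum_n\int d\omega\,\ln \hat D^{-1}$, and that to $x$ is $-\frac1{4\pi}\sum_n\int d\omega\,\hat D\hat\Delta$. Exponentiating the denominator of (20), we get

$$\begin{aligned}
e_0+\frac N{24}&=-\frac1{4\pi}\int_0^\infty\frac{ds}s\,e^{-2s(z^{-1}+\gamma_E)}\sum_n\int d\omega\,e^{-2s\Psi_n},\\
x-\frac18&=-\frac1{4\pi^2N}\int_0^\infty ds\,e^{-2s(z^{-1}+\gamma_E)}\sum_n\int d\omega\,\hat\Delta\,e^{-2s\Psi_n}.
\end{aligned} \tag{22}$$

The $s$ integrals are understood as formal series in $z$. The momentum sums are continued analytically from large $s$, which removes the bulk energy. No pole arises at $s=0$, because the terms of order $(n^2+\omega^2)^{-1}$ in $\Psi_n$ and $\hat\Delta$ vanish on angular averaging.

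To evaluate (22), set $s_\pm=se^{\pm i\pi/6}/\sqrt3$. Then $s_++s_-=s$ and $s_+^3+s_-^3=0$. Since $\ln R_s$ is odd in $s$,

$$R_{s_+}R_{s_-}=e^{-2s\Psi_n}\Big[1+{\rm const}\cdot s^5\,{\rm Re}\,\psi^{(4)}\Big(\frac{1+|n|+i\omega}2\Big)+O(s^7)\Big].$$

In $x$ the $s^5$ term is beyond our order. In $e_0$ its $\omega$ integral vanishes on closing the contour. So we may replace $e^{-2s\Psi_n}$ by $R_{s_+}R_{s_-}$.

We now use Neretin's beta integral [17]. For ${\rm Re}\,s_i<1$ and ${\rm Re}\sum_i s_i>2$,

$$\sum_n\int d\omega\,(n^2+\omega^2)\prod_{i=1}^4R_{s_i}=8\pi\,\frac{\prod_{i<j}\gamma\big(1-\frac{s_i+s_j}2\big)}{\gamma\big(2-\frac12\sum_is_i\big)} . \tag{23}$$

The constant $8\pi$ follows from comparing residues at $\sum_i s_i=2$; the preprint version of [17] prints a different constant. Take the four indices to be $s_+,s_-,\nu,1-\nu$, and call one quarter of (23) $Q(\nu)$. Up to a factor $1+(\text{terms of degree}\ge3\text{ in }s,\nu)$,

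$$Q(\nu)=-\frac{\pi s\,(s^2/3+s\nu+\nu^2)}{(1-s)^2}\,e^{2\gamma_Es-4\ell\nu}. \tag{24}$$

By (21), the two momentum sums in (22) are $Q(0)$ and $-\pi Q'(0)$. Define

$$I_k=\int_0^\infty ds\,e^{-2s/z}\frac{s^k}{(1-s)^2}.$$

The correction to $e_0$ is $I_2/12=z^3(1+3z+9z^2)/48$. Comparison with (8) gives $y=z+z^2+2z^3+\dots$. Through fifth order, $I_2=\frac14y^3$, $I_3=\frac38y^4$ and $I_4=\frac34y^5$. Hence

$$\dot y=y^2+y^4+O(y^5),\qquad N\big(x-\tfrac18\big)=-\tfrac14\big(I_2-\tfrac43\ell I_3\big)=-\frac{y^3}{16}+\frac{\ell y^4}8+O(y^6). \tag{25}$$

We can now assemble the polynomials. By (25) the leading coefficient of $b$ is 1, and (19) gives

$$b(h)=h^2-h+\tfrac34 . \tag{26}$$

At $h=-2$ this is (4).

The constant term of (26) was not an input, and it provides a check. To first order in $h$ the flow is known to be $h\lambda^2/(1+\lambda/2)^2$, with Zamolodchikov metric $(1-\lambda^2/4)^{-2}$ [18]. This flow has $b(0)=\frac34$. Integrating the $c$-theorem with these two functions also reproduces the three coefficients of $U$.

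For $x$, the degree bound and the first relation in (10) imply

$$x=\frac18-\frac{(N-1)(N-2)}{16}\Big\{U-(N-3)\big[\xi\lambda^4+(\xi'+\xi''N)\lambda^5\big]\Big\}+O(\lambda^6). \tag{27}$$

The absence of a $y^5$ term in (25) gives $\xi''=0$. From (9), through fifth order,

$$\dot U=3h\lambda^4(1-2\lambda),\qquad \ddot U=12h^2\lambda^5 .$$

At $N=4$, the second relation in (10) reads $x-\frac18=\frac18U(2L)-\frac12U(L)$. Here $U(2L)=U+\ell\dot U+\frac12\ell^2\ddot U$. Therefore

$$\xi=2\ell,\qquad \xi'=8\ell^2-4\ell . \tag{28}$$

The $y^4$ term of (25) gives $\xi=2\ell$ independently, which checks the four-loop result.

At $N=0$ the braces in (27) equal

$$U+6\ell\lambda^4(1-2\lambda)+24\ell^2\lambda^5=U-\ell\dot U+\tfrac12\ell^2\ddot U=U(L/2).$$

This establishes (5).

We turn to the plane. The map $w=r\zeta/(1+\zeta)$, with $\zeta=e^{\tau+i\theta}$, sends the two spins to the ends of the unit cylinder. Its scale factor is $re^\phi$, where $e^{-\phi}=2\cosh\tau+2\cos\theta$. The angular mean of $\phi$ is $-|\tau|$, and $\phi$ approaches this mean exponentially at large $|\tau|$.

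By the local renormalization group [19], $G$ is a constant times the ratio of the twisted and untwisted partition functions on this cylinder. The cylinder extends over $|\tau|<\ln r+{\rm const}$ and carries the position dependent coupling $\lambda(2\pi re^\phi)$. Local vacuum terms cancel in the ratio.

Write $\ln G=\sum_n\int\mathcal K_n\,\lambda_{(1)}\cdots\lambda_{(n)}$, where $\lambda_{(j)}$ is the coupling at the $j$-th point. The kernels are symmetric and translation invariant, and they decay exponentially with separation. Each product equals the mean of the $\lambda_{(j)}^n$, plus terms at least quadratic in the differences $\lambda_{(i)}-\lambda_{(j)}$.

The means sum to $-\frac1{2\pi}\int x\,d\tau\,d\theta$, with $x$ taken at the local coupling. The derivative of this expression with respect to $\ln r$ is $-2x(2\pi r)+O(\lambda^6)$. Indeed, the deviation of $\phi$ from its mean enters first at second order, multiplied by $\ddot x=O(\lambda^5)$, and differentiation adds one more power of $\lambda$.

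Each difference of couplings carries a factor $\beta$. Thus only $\mathcal K_2$ and $\mathcal K_3$ matter in the remaining terms. We have $\mathcal K_2=(N-1)P\Delta/8\pi^2$. Because $p_1=0$, the kernel $\mathcal K_3$ comes from the triangle graph alone and is proportional to $(N-1)h$.

The regions of large $|\tau|$ therefore contribute multiples of $(N-1)\beta^2$ and $(N-1)h\lambda\beta^2$ to the derivative. The region $|\tau|\lesssim1$ adds to $\ln G$ itself a multiple of $(N-1)\beta^2$, whose derivative is of order $(N-1)h^3\lambda^5$. Altogether,

$$\frac{d\ln G}{d\ln r}=-2x(2\pi r)+(N-1)\left(\chi\beta^2+\kappa h^3\lambda^5\right)+O(\lambda^6). \tag{29}$$

The coupling is taken at $L=2\pi r$. The numbers $\chi$ and $\kappa$ do not depend on $N$, so they can be found at $N\to\infty$.

In that limit we use (20) with $\Psi_n$ replaced by $\ln(|p|/2)$, measuring lengths in units of $r$. The free correlator $\langle SS\varepsilon\varepsilon\rangle/\langle SS\rangle$ is the conformal image of $\frac14+P\cos\theta$. Up to an additive constant,

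$$\ln(r^{1/4}G)=\frac1{2\pi^2N}\int_0^\infty ds\;e^{-2s(z^{-1}+\gamma_E)}\frac{M(s)}{\gamma(s)},$$

$$M(s)=\int d^2w_1d^2w_2\,|w_1-w_2|^{2s-4}\left[\frac{|w_1+w_2-2w_1w_2|^2}{4|W|}-1\right], \tag{30}$$

where $W=w_1(1-w_1)w_2(1-w_2)$. The integral converges for $0<s<1$.

We evaluate it with the Dotsenko–Fateev formula [20], understood by analytic continuation:

$$\int d^2w_1d^2w_2\,|W|^{2\alpha-2}|w_1-w_2|^{4c}=\frac{2\pi^2\,\gamma(\alpha)^2\gamma(\alpha+c)^2\gamma(2c)}{\gamma(c)\gamma(2\alpha+c)\gamma(2\alpha+2c)} . \tag{31}$$

Inserting $w_1+w_2-2w_1w_2$ multiplies (31) by $(\alpha+c)/(2\alpha+c)$. This follows from Aomoto's integration by parts [21]. Only holomorphic derivatives are involved, so the conjugate insertion gives the same factor again (see also [22]).

Multiply the integrand of (30) by $|W|^{2\nu}$, apply (31) to both terms with $c=s/2-1$, and let $\nu\to0$. The second term vanishes, since it contains $\gamma(1+\nu)^2$. The first has $\alpha=\frac12$ and gives

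$$M(s)=\frac{2\pi^2}{s^2(1-s)^2}\,\frac{\gamma\big(\frac{1+s}2\big)^2}{\gamma\big(\frac s2\big)^2}=\frac{\pi^2e^{-4\ell s}}{2(1-s)^2}\left[1+O(s^3)\right].$$

Since $d(z^{-1})/d\ln r=-1$, we find through fifth order

$$N\frac{d\ln(r^{1/4}G)}{d\ln r}=\tfrac12\left(I_2-4\ell I_3+8\ell^2I_4\right)=\frac{y^3}8-\frac{3\ell y^4}4+3\ell^2y^5 . \tag{32}$$

Comparison of (32) with (25) and (29) yields

$$\chi=-\ell/2,\qquad \kappa=3\ell^2 . \tag{33}$$

The value of $\chi$ can be checked directly from $\mathcal K_2$:

$$\chi=-\frac1{4\pi}\int d\tau\,d\theta\;\tau^2P\Delta=-\frac18\int_0^\infty d\tau\,\frac{\tau^2\tanh^2(\tau/2)}{\sinh\tau}=-\frac\ell2 .$$

At $N=0$ we have $\beta^2=-\frac23\dot U$ and $\ddot U=48\lambda^5$. Eqs. (5), (29) and (33) then give

$$\frac{d\ln(r^{1/4}G)}{d\ln r}=\tfrac14\left(U-\tfrac73\ell\dot U+\tfrac52\ell^2\ddot U\right)=\tfrac14U\big(2^{-7/3}\cdot2\pi r\big)-\tfrac83\ell^2\lambda^5 .$$

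This is (6). Integrating it with (4), and taking $\lambda$ at $L=2^{-4/3}\pi r$, we obtain

$$\ln\frac{r^{1/4}G}{A}=-\frac{\lambda^2}{16}-\frac{\lambda^3}{96}+\left(\frac{23}{128}+\frac{\ell^2}3\right)\lambda^4+O(\lambda^5). \tag{34}$$

The substitution $\lambda=v-\frac1{12}v^2+\frac{841}{144}v^3+\dots$ turns (4) into $\dot v=-2v^2/(1+v)$, and (34) into (7).

According to (7), $r^{1/4}G$ grows with $r$, whereas the ratio to the pure function measured in [5] falls. That fall was later found to depend on $r/L$ [6], and was ascribed to the finite lattice [8]. Its sign follows from the first order of (2). This order vanishes in the plane and on the strip because $\langle\varepsilon\rangle=0$ there. On an $L\times L$ torus, $\langle\varepsilon\rangle\approx0.978/L$ [23], and the other $N-1=-1$ replicas shift the temperature of the first. At fixed $r/L$,

$$\frac{G}{G_0}=1-\frac{\lambda(L)}{2\pi}\,\langle\varepsilon\rangle\,\partial_m\ln G_0\big|_{m=0}+O(\lambda^2). \tag{35}$$

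Here $G_0$ is the pure torus function with the extra weight $\exp(m\int\varepsilon)$, and $m>0$ means stronger bonds. Griffiths' inequality gives $\partial_mG_0\ge0$. The correction thus lowers the ratio. Being of order $1/\ln L$, it dominates the terms in (7) for large $L$.

The strip is free of this effect and is better suited to a numerical test, since (5) contains no adjustable parameter. The shift of $L$ in (5) is not a small effect. At equal widths the ratio of $\frac18-x$ to $\frac12-c_{\rm eff}$ is $\frac14(1+6\ell\lambda+\dots)$, which at $\lambda=0.1$ lies about 40% above its three-loop value. We have no reason to expect (5) to hold beyond five loops.

**References**

[1] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. 32 (1983) 129.

[2] B. N. Shalaev, Sov. Phys. Solid State 26 (1984) 1811.

[3] R. Shankar, Phys. Rev. Lett. 58 (1987) 2466.

[4] A. W. W. Ludwig, Nucl. Phys. B285 (1987) 97; B330 (1990) 639.

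[5] A. L. Talapov and Vl. S. Dotsenko, *Critical point correlation function for the 2D random coupling Ising model*, preprint PAR-LPTHE 93-34 (1993).

[6] A. L. Talapov and L. N. Shchur, hep-lat/9404002.

[7] M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, arXiv:0804.2788.

[8] Vl. S. Dotsenko, M. Picco and P. Pujol, Phys. Lett. B347 (1995) 113, hep-th/9405003.

[9] J. L. Cardy, J. Phys. A19 (1986) L1093; A. W. W. Ludwig and J. L. Cardy, Nucl. Phys. B285 (1987) 687.

[10] J. A. Gracey, T. Luthe and Y. Schröder, Phys. Rev. D94 (2016) 125028.

[11] OpenAI, *Logarithmic relative fluctuations in the weakly disordered planar Ising model*, preprint (2026), github.com/openai/math.

[12] L. P. Kadanoff and A. C. Brown, Ann. Phys. 121 (1979) 318.

[13] E. Witten, Nucl. Phys. B142 (1978) 285.

[14] J. Cardy and P. Calabrese, arXiv:1002.4353.

[15] S. Lukyanov, Nucl. Phys. B522 (1998) 533.

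[16] L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B282 (1987) 13.

[17] Yu. A. Neretin, *An analog of the Dougall formula and of the de Branges–Wilson integral*, arXiv:1812.07341, Theorem 1.1.

[18] D. Kutasov, Phys. Lett. B227 (1989) 68; B. Gerganov, A. LeClair and M. Moriconi, Phys. Rev. Lett. 86 (2001) 4753.

[19] H. Osborn, Nucl. Phys. B363 (1991) 486.

[20] Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B251 (1985) 691.

[21] K. Aomoto, SIAM J. Math. Anal. 18 (1987) 545.

[22] S. Iguri, *On a Selberg–Schur integral*, arXiv:0810.5552.

[23] A. E. Ferdinand and M. E. Fisher, Phys. Rev. 185 (1969) 832.
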